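\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{Noncommutative stochastic matrices with one column erased}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lavall\'ee, Perrin, Retakh and Reutenauer on the row vector fixed by a generic noncommutative stochastic matrix. The same method gives their theorem on unambiguous automata.
\end{abstract}
\maketitle

\section{Introduction}

A square matrix over a skew field is called \textit{stochastic} if it fixes the column $\gamma={}^t(1,\ldots,1)$. One wants to know which rows it fixes. For the matrix of an irreducible Markov chain, the answer is given by the reciprocals of the mean return times.

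Lavall\'ee, Perrin, Retakh and Reutenauer \cite{LPRR} extended this to the generic stochastic matrix $S$, whose entries do not commute. Let $P_i$ be the sum of the paths that start at the vertex $i$ and never come back to it, and let $C_i$ be the sum of the paths of first return to $i$. They showed that these series have values in the free field generated by the entries of $S$, that $(P_1^{-1},\ldots,P_n^{-1})$ is a fixed row of sum $1$, and that $C_i$ has value $1$ and ``mean length'' $P_i$. See Theorem \ref{main}.

Their proof shows, using full matrices, that $1$ is a simple eigenvalue of $S$. It then adjoins a central variable $t$ and extracts the eigenvector from the pole of $(1-tS)^{-1}$ at $t=1$. The existence of the values comes from convergence under positive real specializations. Their Appendix 2 has a shorter derivation of the formula for the coordinates, from Cramer's rule for quasideterminants; it does not treat evaluation in the free field or the assertions on $C_i$. We know of no other proof.

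The proof given here needs none of these tools. It rests on two observations about the matrix $N_i$ obtained by replacing the $i$-th column $m_i$ by zeros. First, the remaining entries are free generators of the algebra generated by the entries of $S$. Hence $(1-N_i)^{-1}$ and $P_i^{-1}$ exist simply as formal series. Second, the condition $S\gamma=\gamma$ reads $(1-N_i)^{-1}m_i=\gamma$, and all the identities follow from this one in a few lines. That calculation is an algebraic form of the classical construction of a stationary measure from excursions; see the Appendix.

In the last section we prove the second theorem of \cite{LPRR}, on codes and unambiguous automata. The original proof uses the minimal ideal of the transition monoid and a factorization property of maximal codes. We replace both by an averaging argument, which goes back to Friedman \cite{Fr} and was developed for unambiguous automata by Kiefer and Ryzhikov \cite{KR}.

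\section{Basics}

This section contains only the standard facts that give a meaning to the statement of Theorem \ref{main}. Its proof uses nothing else.

\subsection{Rational series}

Let $A$ be a finite alphabet. If $T\in\Q\langle\langle A\rangle\rangle$ has no constant term, put $T^*=\sum_{k\geq0}T^k=(1-T)^{-1}$, and likewise for square matrices. A series is \textit{rational} if it is built from polynomials by sums, products and stars. If the entries of a square matrix $N$ are linear combinations of letters, then the entries of $N^*$ are rational series in those letters \cite[Chapter 1]{BR}.

\subsection{Free fields and evaluation}\label{free}

A free associative $\Q$-algebra $R$ has a universal field of fractions, its \textit{free field} \cite[Chapter 7]{Co}. Universality means that each homomorphism $\varphi$ from $R$ to a skew field $D$ extends to a subring of the free field in which every element with nonzero image is invertible. This property determines the free field from the ring $R$; no choice of free generators is involved.

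A \textit{rational expression} is formed from elements of $R$ by sums, products and inversions. It \textit{can be evaluated} in $D$ if, after applying $\varphi$, it never calls for the inverse of $0$. By induction on the expression, universality gives:
\begin{itemize}
\item[(U)] an expression which can be evaluated in $D$ can be evaluated in the free field, and its value there determines its value in $D$.
\end{itemize}
An element of the free field can be evaluated in $D$ if one of its expressions can. Such elements form a ring, on which evaluation is a homomorphism. We use the same symbol for an element and for its value.

Write $\cF$ for the free field of $\Q\langle A\rangle$. If $T^*$ is read as $(1-T)^{-1}$, each expression of a rational series by sums, products and stars can be evaluated in $\cF$. This embeds the algebra of rational series in $\cF$ \cite{Fl}.

\subsection{The derivation $\lambda$}

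Let $\lambda$ be the derivation of $\cF$ that fixes each letter \cite[Theorem 7.5.17]{Co}. On a rational series, it multiplies the coefficient of each word by the length of that word. Indeed, the latter operation is also a derivation fixing the letters, and both obey the rule $\lambda(T^*)=T^*\lambda(T)T^*$.

\section{The generic stochastic matrix}

\subsection{The stochastic free field}

Take $A=\{a_{jk}\mid 1\leq j,k\leq n\}$ and $M=(a_{jk})$. Let $R$ be the quotient of $\Q\langle A\rangle$ by the relations
\[
a_{j1}+\cdots+a_{jn}=1\qquad(1\leq j\leq n).
\]
For any given $i$, these relations just eliminate the letters of column $i$. So $R$ is the free algebra on
\[
A_i=\{a_{jk}\mid k\neq i\}.
\]
Its free field is the \textit{stochastic free field} $\cS$, and $S$ denotes the image of $M$ over $\cS$. Thus $\cS$ is the free field on each of the $n$ alphabets $A_1,\ldots,A_n$.

\subsection{Paths}\label{paths}

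View $a_{jk}$ as an edge $j\to k$, and a path as the product of its edges. Let $P_i$ be the sum of the paths that start at $i$ and do not visit $i$ again, the empty path included. Let $C_i$ be the sum of the nonempty paths $i\to i$ that do not have $i$ as an interior vertex.

Let $e_i$ be the $i$-th unit row, $m_i$ the $i$-th column of $M$, and $N_i$ the matrix $M$ with this column replaced by zeros, so that
\[
M=N_i+m_ie_i.
\]
Erasing column $i$ removes the edges that enter $i$. Hence the row $p_i=e_iN_i^*$ lists the paths of $P_i$ according to their last vertex, and \textit{its $i$-th entry is $1$}. The paths of length $k+1$ in $C_i$ have sum $e_iN_i^km_i$. Since $\sum_k(k+1)N_i^k=N_i^*N_i^*$, we have
\begin{equation}\label{series}
P_i=p_i\gamma,\qquad C_i=p_im_i,\qquad \lambda(C_i)=p_iN_i^*m_i.
\end{equation}

\medskip
\noindent\textbf{Example.} For $M=\begin{bmatrix}a&b\\c&d\end{bmatrix}$ we have $N_1=\begin{bmatrix}0&b\\0&d\end{bmatrix}$ and $p_1=(1,\,bd^*)$. So $P_1=1+bd^*$ is a series over $A_1=\{b,d\}$, while $P_2=1+ca^*$ is a series over $A_2=\{a,c\}$.

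\subsection{Result}

\begin{thm}[{\cite[Theorem 1]{LPRR}}]\label{main}
Each $P_i$ can be evaluated in $\cS$, with nonzero value, and the row $(P_1^{-1},\ldots,P_n^{-1})$ is fixed by $S$. Each $C_i$ and each $\lambda(C_i)$ can be evaluated in $\cS$ as well, and there
\[
\text{\rm(i)}\ \ \sum_{i=1}^nP_i^{-1}=1,\qquad
\text{\rm(ii)}\ \ C_i=1,\qquad
\text{\rm(iii)}\ \ \lambda(C_i)=P_i.
\]
\end{thm}

\noindent\textbf{Example} (continued). In $\cS$ we have $d^*=c^{-1}$ and $a^*=b^{-1}$. The row is therefore $\bigl(c(b+c)^{-1},\,b(b+c)^{-1}\bigr)$, which has sum $1$. It is fixed by $S$ because $c(b+c)^{-1}b=b(b+c)^{-1}c$, both sides being inverse to $b^{-1}+c^{-1}$.

\subsection{Proof of the theorem}\label{proofmain}

Fix $i$. The entries of $N_i^*$ are rational series over $A_i$. So is $P_i$, and so is $P_i^{-1}=(1-P_i)^*$, as $P_i$ has constant term $1$. Since $\cS$ is the free field on $A_i$, all of them can be evaluated in $\cS$. By \eqref{series}, so can $C_i$ and $\lambda(C_i)$. From now on we compute in $\cS$.

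We have $\gamma=S\gamma=N_i\gamma+m_i$, that is, $N_i^*m_i=\gamma$. Hence
\[
C_i=e_iN_i^*m_i=e_i\gamma=1,\qquad
\lambda(C_i)=p_iN_i^*m_i=p_i\gamma=P_i.
\]

Finally, for any row $x$,
\[
xS=x\iff x(1-N_i)=(xm_i)e_i\iff x=(xm_i)p_i.
\]
As $p_im_i=C_i=1$, the fixed rows are exactly the left multiples of $p_i$. So there is a unique fixed row of sum $1$, namely $P_i^{-1}p_i$, and its $i$-th entry is $P_i^{-1}$. Being unique, this row is the same for all $i$. It is therefore $(P_1^{-1},\ldots,P_n^{-1})$. \qed

\begin{rem}\label{general}
The last paragraph does not use that the matrix is generic or stochastic. It applies to any square matrix over a ring, provided that for every $i$ the matrix $1-N_i$ is invertible, $P_i$ is invertible and $C_i=1$.
\end{rem}

\section{Unambiguous automata}

\subsection{Automata and codes}

Let $A$ now be any finite nonempty alphabet. An \textit{unambiguous automaton} is a monoid homomorphism $\mu:A^*\to\Q^{n\times n}$ such that all the matrices $\mu w$ have entries in $\{0,1\}$. Its graph has an edge $j\to k$ labelled $a$ whenever $(\mu a)_{jk}=1$. It is \textit{transitive} if the graph is strongly connected, and \textit{complete} if no $\mu w$ is zero. A \textit{maximal column} is a maximal element, for the entrywise order, of the finite set $K$ of all columns of the matrices $\mu w$.

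Put $M=\sum_{a\in A}a\,\mu a$. Define $N_i$, $m_i$, $p_i$, $P_i$ and $C_i$ as in Section \ref{paths}, each path contributing its label. Then \eqref{series} still holds. By unambiguity no word occurs twice in $C_i$; its words form the code that generates the monoid $\{w\mid(\mu w)_{ii}=1\}$.

\subsection{The probabilistic free field}

The quotient of $\Q\langle A\rangle$ by the relation $\sum_{a\in A}a=1$ is free on all the letters but one. Let $\cP$ be its free field, and $P$ the image of $M$ over $\cP$.

Let $t$ be a central variable. The skew field of fractions $\cP(t)$ of $\cP[t]$ embeds in the Laurent series in $t$, and also in the Laurent series in $s=1-t$. The first embedding shows that $(tX)^*=(1-tX)^{-1}$ exists over $\cP(t)$ for each square matrix $X$ over $\cP$. A fraction \textit{can be evaluated at $t=1$} if the second embedding sends it into $\cP[[s]]$, and its value is then the constant term. If a fraction or a square matrix has an invertible value at $t=1$, then its inverse can be evaluated at $t=1$.

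\begin{thm}[{\cite[Theorem 2]{LPRR}}]\label{second}
For a complete and transitive unambiguous automaton, $C_i$, $\lambda(C_i)$, $P_i$ and $P_i^{-1}$ can be evaluated in $\cP$. With $x=(P_1^{-1},\ldots,P_n^{-1})$, one has in $\cP$:
\begin{itemize}
\item[(i)] $C_i=1$;
\item[(ii)] $(1-t)(tP)^*$ can be evaluated at $t=1$, and the diagonal entries of its value are the $\lambda(C_i)^{-1}$;
\item[(iii)] $xP=x$;
\item[(iv)] $\sum_iP_i^{-1}=1$;
\item[(v)] $x\ell$ is the same for all maximal columns $\ell$.
\end{itemize}
\end{thm}

\subsection{Proof of the theorem}

We use the Perron--Frobenius theorem in the following form \cite[Chapter 1]{Se}. If $B$ is an irreducible nonnegative matrix of spectral radius $\rho$, then the rows $u$ with $uB=\rho u$ are the multiples of one positive row; and if $0\leq B'\leq B$ and $B'\neq B$, then $B'$ has spectral radius less than $\rho$.

Let $\pi$ be the substitution of $1/|A|$ for every letter. The matrix $\pi(M)$ is irreducible, by transitivity. Its $k$-th power is the mean of the $\mu w$ with $|w|=k$, so the sum of the entries of this power lies between $1$ and $n^2$. Hence $\pi(M)$ has spectral radius $1$, and fixes a positive row $u$. We may take $u$ rational, since $\pi(M)$ is, and we scale it so that $\max_{v\in K}uv=1$.

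The first lemma is the averaging argument; compare \cite[Section 4]{KR}.

\begin{lem}\label{weight}
For each maximal column $\ell$ and each word $w$, one has $u(\mu w)\ell=1$.
\end{lem}

\begin{proof}
The set $K$ is stable under left multiplication by each $\mu a$. So is its subset $K_1=\{v\in K\mid uv=1\}$, because $uv$ is the mean of the numbers $u(\mu a)v\leq1$. It remains to see that $\ell\in K_1$. Say $\ell$ is column $j$ of $\mu y$. Choose $v\in K_1$, an index $k$ with $v_k=1$, and the label $z$ of a path $j\to k$. The $j$-th entry of $(\mu z)v$ is $1$, so $\mu(yz)v\geq\ell$. By maximality, $\ell=\mu(yz)v\in K_1$.
\end{proof}

\begin{lem}\label{exist}
The entries of $N_i^*$, and hence $P_i$, $C_i$ and $\lambda(C_i)$, can be evaluated in $\cP$. The values of $P_i$ and $\lambda(C_i)$ are nonzero.
\end{lem}

\begin{proof}
We have $u\,\pi(m_i)=u_i>0$, so some edge enters $i$. Thus $\pi(N_i)\neq\pi(M)$, and $\sum_k\pi(N_i)^k$ converges. Kleene's recursion
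\[
T^{(0)}=N_i,\qquad
T^{(k)}_{qr}=T^{(k-1)}_{qr}+T^{(k-1)}_{qk}\bigl(T^{(k-1)}_{kk}\bigr)^*T^{(k-1)}_{kr}
\]
gives expressions for the entries of $N_i^*=1+T^{(n)}$. Here $T^{(k)}_{qr}$ sums the labels of the nonempty paths $q\to r$ in the graph of $N_i$ whose interior vertices are at most $k$. These series, and the starred ones, are bounded coefficientwise by entries of $N_i^*$, so they converge under $\pi$. In particular $\pi(T^{(k-1)}_{kk})<1$. So the expressions can be evaluated in $\mathbb{R}$, and their values are the sums of the series. The real values of $P_i$ and $\lambda(C_i)$ are positive, since $P_i$ contains the empty path and $i$ lies on a cycle. As $\pi$ respects the relation $\sum a=1$, property (U) for the free field $\cP$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
We compute over $\cP$, using Lemma \ref{exist}. Fix $i$, drop it from $N_i$, $m_i$, $e_i$, $p_i$, and put $G=(tP)^*$ and $H=(tN)^*$. Since $1-N$ is invertible, $H$ can be evaluated at $t=1$, with value $N^*$.

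If $\ell$ is a maximal column, Lemma \ref{weight} gives $uP^k\ell=\sum_{|w|=k}w=1$ for all $k$. Therefore
\begin{equation}\label{pole}
uG\ell=(1-t)^{-1}.
\end{equation}
From $P=N+me$ we get $G=H+tGmeH$, whence $Gm(1-teHm)=Hm$. The fraction $1-teHm$ is nonzero, as its expansion in $t$ begins with $1$. We obtain the Sherman--Morrison formula
\begin{equation}\label{SM}
G=H+tHm\,(1-teHm)^{-1}\,eH.
\end{equation}
The value of $1-teHm$ at $t=1$ is $1-C_i$. If it were nonzero, $G$ could be evaluated at $t=1$, contrary to \eqref{pole}. This proves (i). Remark \ref{general} now gives (iii), (iv) and $p=P_ix$.

By (i),
\[
1-teHm=e(N^*-tH)m=(1-t)\,eN^*Hm,
\]
and $eN^*Hm$ has the value $\lambda(C_i)\neq0$ at $t=1$. So \eqref{SM} shows that $(1-t)G$ can be evaluated at $t=1$, with value
\[
N^*m\;\lambda(C_i)^{-1}\,p.
\]
The $i$-th entries of the column $N^*m$ and of the row $p$ are both $1$, which proves (ii). Finally, multiply \eqref{pole} by $1-t$ and put $t=1$:
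\[
\bigl(uN^*m\,\lambda(C_i)^{-1}P_i\bigr)\,(x\ell)=1.
\]
The first factor does not depend on $\ell$, which proves (v).
\end{proof}

\section{Appendix: Markov chains}

For an irreducible Markov chain, the $j$-th entry of $p_i$ is the expected number of visits to $j$ during an excursion from $i$. Moreover $C_i$ is the probability of return to $i$, and $\lambda(C_i)$ is the mean return time. That $p_i$ is stationary, and is the only stationary measure up to a factor, is the textbook route \cite[Section 1.7]{No} to Kac's formula \cite{Ka}. The last paragraph of Section \ref{proofmain} follows this route, with the invertibility of $1-N_i$ in place of positivity and recurrence.

The matrix $1-N_i=1-S+m_ie_i$ is a rank one modification of $1-S$. Inverting such modifications is a standard way to compute stationary distributions and mean passage times of real chains; see Hunter \cite{Hu}.

What the noncommutative theorem requires in addition is the existence of the inverses. For $n=2$, it is noted in \cite[Section 3.2]{LPRR} that $(1+bd^*)^{-1}$ exists because one may put $b=0$. Choosing the free generators $A_i$ according to the vertex $i$ extends this remark to all $n$, and removes every question of convergence from Theorem \ref{main}.

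\begin{thebibliography}{99}

\bibitem{BR} J. Berstel and C. Reutenauer, \textit{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem{Co} P. M. Cohn, \textit{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{Fl} M. Fliess, Sur le plongement de l'alg\`ebre des s\'eries rationnelles non commutatives dans un corps gauche, \textit{C. R. Acad. Sci. Paris S\'er. A} 271 (1970), 926--927.

\bibitem{Fr} J. Friedman, On the road coloring problem, \textit{Proc. Amer. Math. Soc.} 110 (1990), 1133--1135.

\bibitem{Hu} J. J. Hunter, Simple procedures for finding mean first passage times in Markov chains, \textit{Res. Lett. Inf. Math. Sci.} 8 (2005), 209--226.

\bibitem{Ka} M. Kac, On the notion of recurrence in discrete stochastic processes, \textit{Bull. Amer. Math. Soc.} 53 (1947), 1002--1010.

\bibitem{KR} S. Kiefer and A. Ryzhikov, Spectral and combinatorial methods for efficiently computing the rank of unambiguous finite automata, \textit{Log. Methods Comput. Sci.} 22 (2026), no. 3, paper 10; arXiv:2511.09703.

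\bibitem{LPRR} S. Lavall\'ee, D. Perrin, V. Retakh and C. Reutenauer, Codes and noncommutative stochastic matrices, \textit{J. Noncommut. Geom.} 4 (2010), 531--554. Our references are to the version arXiv:0808.4100.

\bibitem{No} J. R. Norris, \textit{Markov chains}, Cambridge University Press, 1997.

\bibitem{Se} E. Seneta, \textit{Non-negative matrices and Markov chains}, 2nd ed., Springer, 1981.

\end{thebibliography}

\end{document}
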